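\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\cR}{{\cal R}}
\newcommand{\cI}{{\cal I}}
\newcommand{\cS}{{\cal S}}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\LARGE On the reality of time entanglement\\[2mm] and pseudo-entropy}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The entropy of the reduced time evolution operator studied in
arXiv:2303.01307 is usually complex but has real subfamilies. We
characterize all of them by a necessary and sufficient condition on the
eigenvalues, valid in any finite quantum system with a time-independent
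Hamiltonian, with or without projection onto an initial state. We then
determine exactly when the known sufficient condition, a spectrum closed
under complex conjugation (pseudo-Hermiticity), is also necessary. For the
time evolution operator it is necessary for subsystems of dimension at
most four, and in no higher dimension. For the pseudo-entropy of a state
and its time evolution it is necessary for Schmidt rank at most three, and
for no higher rank. At rank four there is a single exceptional family of
spectra, which we find in closed form.
\end{abstract}

\tableofcontents

\section{Introduction}

Extremal surfaces anchored at the future boundary of de Sitter space have
complex areas. This has motivated the study of entropies built from
non-Hermitian operators \cite{Doi,Narayan22}, such as the pseudo-entropy of
a reduced transition matrix \cite{Nakata}. Narayan and Saini \cite{NS}
examined a quantum mechanical version in which $e^{-iHt}$, possibly
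multiplied by a projector onto an initial state, plays the role of the
density operator (see also \cite{Narayan23,Nanda}). The resulting entropy is
complex in general. They found it to be real in several special cases, among
them qubit systems with an exchange symmetry and maximally entangled
two-state systems. Here we ask for all the cases in which it is real.

The closest earlier result is that of Guo, He and Zhang \cite{GHZ} (see also
\cite{GuoJiang}). For a diagonalizable reduced transition matrix, all
integer moments are real if and only if the spectrum is closed under
conjugation, which is equivalent to pseudo-Hermiticity \cite{Most}. Away
from the branch cut this is sufficient for the von Neumann entropy to be
real, but it gives no converse for that entropy. More recent work computes
the imaginary part: through Kramers-Kronig relations for thermofield-double
states \cite{Caputa}, to first order in time in general and exactly for
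Schmidt-diagonal evolution \cite{Misumi1}, and as a series of derivatives of
ordinary entanglement entropy \cite{SST}. These formulas do not classify the
systems for which it vanishes identically.

At one instant, reality of the entropy is a single real equation and says
little about the spectrum. We will see that reality over an interval of
time, however short, is very restrictive. The eigenvalues are algebraic in
the phases $e^{-iEt}$ while their logarithms are not, so the logarithms must
cancel among themselves. We make this precise with a theorem of Ax
\cite{Ax}. Related ideas appear in the transcendence results for entropy
level sets of Blakaj and Wolf \cite{BW}, and in the algebraic treatment of
Shannon entropy by Cathelineau, Kontsevich, Elbaz-Vincent and Gangl (see
\cite{EG}).

We state the results in sec.~\ref{sec:summary}. The reality criterion is
derived in sec.~\ref{sec:crit} and applied to spectra with few complex
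eigenvalues in sec.~\ref{sec:few}, with the longest case deferred to
Appendix~\ref{app:four}. Sec.~\ref{sec:tE} and sec.~\ref{sec:proj} treat the
time evolution operator without and with projections, and contain the
examples that make our bounds sharp. Sec.~\ref{sec:disc} is a discussion.

\section{Summary: real entropy and pseudo-Hermiticity}\label{sec:summary}

Let $H$ be a time-independent Hermitian Hamiltonian on a finite-dimensional
space ${\cal H}_A\otimes{\cal H}_B$, and let $\sigma$ be a density matrix.
We study
\be\label{rho}
\rho_t^A={\Tr_B\,(e^{-iHt}\sigma)\over \Tr\,(e^{-iHt}\sigma)}\ ,\qquad
S(t)=-\Tr\,\big(\rho_t^A\log\rho_t^A\big)\ .
\ee
For $\sigma\propto{\bf 1}$ this is the reduced time evolution operator of
\cite{NS}. For $\sigma=|I\ran\lan I|$ it is the reduced transition matrix
between $|I\ran$ and $e^{-iHt}|I\ran$.

Let $r$ be the rank of $\Tr_B\sigma$. In these two cases it is respectively
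$d_A=\dim{\cal H}_A$ and the Schmidt rank of $|I\ran$. If $\Pi$ projects onto
the support of $\Tr_B\sigma$ then $\rho_t^A=\rho_t^A\Pi$, so at most $r$
eigenvalues are nonzero. On a small interval $0<t<\epsilon$ we can label them
as analytic functions with positive real parts,
\be
\la_1(t),\ldots,\la_r(t)\ ,\qquad \la_i(0)=p_i>0\ ,\qquad
S(t)=-\sum_i\la_i\log\la_i\ .
\ee
We use the principal logarithm, and values at $t=0$ mean limits.
Throughout, ``$S$ is real'' means that it is real on such an interval.

From this list delete the eigenvalues that are real on the interval, and then
delete pairs with $\la_j=\bar\la_i$ until none is left. We call the
remaining eigenvalues {\it unpaired} and denote their number by $k$. Thus
$k=0$ says that the spectrum is closed under conjugation. In that case the
characteristic polynomial is real at all times, by analyticity, and $S(t)$ is
real whenever it is defined and no eigenvalue is negative. For
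diagonalizable $\rho_t^A$, the condition $k=0$ is the pseudo-Hermiticity of
\cite{GHZ}.

\medskip\noindent
{\bf Result 1 (criterion):}\ \ {\it $S$ is real if and only if, for all
pairs of times $s,t$ in the interval,}
\be\label{crit}
\sum_i \re\la_i(t)\,\arg\la_i(s)=0\ ,\qquad\quad
\sum_i \im\la_i(t)\,\log|\la_i(s)|=0\ .
\ee
The equation $\im S=0$ is the sum of these two at $s=t$. The content of
Result 1 is that the two terms vanish separately, and at independent times.

\medskip\noindent
{\bf Result 2 (classification):}\ \ {\it In any dimension, $S$ is not real
if $k=1,2,3$. If $k=4$, then $S$ is real if and only if the unpaired
eigenvalues are
\be\label{exc}
h\,\big\{\,1+\bar a\,,\ \ (1+a)\,a\,,\ \ (1+a)\,a\bar a\,,\ \
(1+a)\,\bar a^2\,\big\}\ ,\qquad a+\bar a=1\ ,
\ee
for some functions $h(t)>0$ and $a(t)$ with $a(0)={1\over2}$.}

\medskip\noindent
{\bf Result 3 (sharp thresholds):}\ \ {\it (a) For the time evolution
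operator with $d_A\leq4$, and any $H$ and ${\cal H}_B$, $S$ is real if and
only if $k=0$. For every $d_A\geq5$ there is a Hamiltonian with $S$ real and
$k\neq0$.

(b) For any $\sigma$ with $r\leq3$, $S$ is real if and only if $k=0$. For
every $r\geq4$ there are a Hamiltonian and a pure state of Schmidt rank $r$
with $S$ real and $k\neq0$.}

\medskip
The equivalences in Result 3 follow from Result 2 and $k\leq r$. For (a),
note that the initial values in (\ref{exc}) are in the ratio $4:2:1:1$,
whereas the time evolution operator has all $p_i=1/d_A$. In particular, we
obtain every spectrum with real entropy for a subsystem of one or two
qubits.

\section{The reality criterion}\label{sec:crit}

Conditions (\ref{crit}) clearly imply that $S$ is real. For the converse we
use the following form of Ax's theorem \cite[Theorem 3]{Ax}.

\medskip\noindent
{\bf Ax's theorem:}\ \ {\it If $y_1,\ldots,y_n$ are holomorphic on a domain
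in $\mathbb C$ and linearly independent over $\mathbb Q$ modulo constants,
then $\mathbb C(y_1,\ldots,y_n,e^{y_1},\ldots,e^{y_n})$ has transcendence
degree at least $n+1$ over $\mathbb C$.}

\medskip
Assume $S$ is real and $H\neq0$. Introduce the $2r$-component vectors
\be
T=(\la_1,\ldots,\la_r,-\bar\la_1,\ldots,-\bar\la_r)\,,\qquad
u=(\log\la_1,\ldots,\log\la_r,\log\bar\la_1,\ldots,\log\bar\la_r)\,,
\ee
continued analytically to a neighbourhood of the interval. With the bilinear
dot product and ${\bf 1}=(1,\ldots,1)$, unit trace and reality of $S$ give
\be\label{two}
T\cdot{\bf 1}=0\ ,\qquad T\cdot u=0\ .
\ee
Let $\omega_1,\ldots,\omega_m$ be a basis of the $\mathbb Q$-span of the
energies. Put $y_j=i\omega_jt$, $z_j=e^{y_j}$ and
$K=\mathbb C(z_1,\ldots,z_m)$. Every component $T_\al$ is algebraic over
$K$. Choose $y_{m+1},\ldots,y_n$ among the $u_\al$ so that $y_1,\ldots,y_n$
is a maximal set independent over $\mathbb Q$ modulo constants. Then
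\be\label{uq}
u=c+\sum_{j=1}^n y_j\,q_j\ ,\qquad c\in\mathbb C^{2r},\quad
q_j\in\mathbb Q^{2r}\ .
\ee
The field in Ax's theorem is algebraic over the field generated by the $n+1$
functions $z_1,\ldots,z_m,t,y_{m+1},\ldots,y_n$. These functions are
therefore algebraically independent. The second equation in (\ref{two})
reads
\be
T\cdot c\,+\,t\sum_{j\leq m}i\omega_j\,T\cdot q_j\,
+\sum_{j>m}y_j\,T\cdot q_j=0\ ,
\ee
with coefficients algebraic over $K$. Hence $T\cdot c=0$, and
$T\cdot q_j=0$ for $j>m$.

For $j\leq m$, extend the derivation $\partial_j=z_j\,\partial/\partial z_j$
to the algebraic closure of $K$. By (\ref{uq}), some power of $T_\al$ is a
constant times a monomial in the $e^{y_l}$. Applying $\partial_j$ to the
first equation in (\ref{two}) thus gives
\be
0=\sum_{l=1}^n\,(T\cdot q_l)\,{\partial_je^{y_l}\over e^{y_l}}=T\cdot q_j\ .
\ee
So $T(t)$ is orthogonal to $c$ and to every $q_j$. It is then orthogonal to
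$u(s)$ for every $s$, including $s=0$.

Let $V\subset\mathbb R^{2r}$ be the span of ${\bf 1}$ and the $q_j$. By
(\ref{uq}) it has the intrinsic description
\be\label{V}
V=\Big\{N\in\mathbb Z^{2r}:\ \sum_\al N_\al=0,\ \
\prod_\al T_\al^{N_\al}\ \hbox{is constant}\Big\}^\perp .
\ee
The conjugate of a constant monomial is constant, so $V$ is invariant under
exchange of the two halves of a vector. It follows that
\be
V=\{(n+\theta,\,n-\theta):\ n\in\Lambda,\ \theta\in\Theta\}
\ee
for two subspaces $\Lambda,\Theta\subset\mathbb R^r$. The real and imaginary
parts of $u(s)-u(0)$ lie in $V$. In componentwise notation, this gives
\be\label{in}
\arg\la(s)\in\Theta\ ,\qquad \log|\la(s)/p|\in\Lambda\ ,\qquad
{\bf 1}\in\Lambda\ .
\ee
Finally let $\cR$ and $\cI$ be the real spans of the vectors $\re\la(t)$ and
$\im\la(t)$ as $t$ varies. Orthogonality of $T(t)$ to $V$ and to $u(0)$
becomes
\be\label{orth}
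\cR\perp\Theta\ ,\qquad \cI\perp\Lambda\ ,\qquad \cI\perp\log p\ .
\ee
Together with (\ref{in}) this gives (\ref{crit}), proving Result 1.

Two limits of (\ref{crit}) are useful tests in any dimension. At $s=0$ we
find $\sum_i\im\la_i(t)\log p_i=0$, whose first order in $t$ is the
vanishing of the modular covariance of \cite{Misumi1}. At $t=0$ we find
$\sum_ip_i\arg\la_i(s)=0$. For the time evolution operator, the latter says
that real entropy requires a real determinant $\det\rho_t^A$.

\section{Spectra with few unpaired eigenvalues}\label{sec:few}

We continue to assume that $S$ is real. By (\ref{V}), vectors in $V$ have
equal components at any two $T_\al$ with a constant ratio. We call such
functions proportional. Real eigenvalues and conjugate pairs therefore drop
out of (\ref{orth}), and we project all the spaces onto the $k$ unpaired
coordinates. Equations (\ref{V})--(\ref{orth}) remain true.

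Proportional eigenvalues can be merged in the same way. Write
$\la_i=p_i\varphi_i$, and let $P(\varphi)$ be the sum of those $p_i$ with
$\varphi_i=\varphi$. For each $\varphi$ with $P(\varphi)>P(\bar\varphi)$,
keep the single function $\big(P(\varphi)-P(\bar\varphi)\big)\varphi$. This
gives $k'\leq k$ functions which obey (\ref{in}) and the first two relations
in (\ref{orth}). They are {\it separated}: no two among these functions and
their conjugates are proportional. If $k'>0$, all four spaces
$\cR,\Theta,\cI,\Lambda$ of this family are nonzero.

\medskip\noindent
{\bf Lemma:}\ \ {\it For a nonempty separated family obeying (\ref{in}) and
$\cR\perp\Theta$, it is impossible that one of $\cR,\Theta$ and also one of
$\cI,\Lambda$ is one-dimensional.}

\medskip
To prove this, call the members of the family $\la_i=p_i\varphi_i$ again, and
note that $p\in\cR$. There are four cases.

If $\dim\cR=\dim\Lambda=1$, all $\varphi_i$ have the same real part and the
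same modulus. Each is then $\varphi_1$ or $\bar\varphi_1$, so $k'=1$, and
$\cR\perp\Theta$ is impossible.

If $\dim\cR=\dim\cI=1$, then $\varphi_i=g(t)\,(1+ib_i\,y(t))$ with
$g,y,b_i$ real and $y$ nonconstant. By separation the $|b_i|$ are distinct
and nonzero. From $p\perp\Theta$ we get $\sum_ip_i\arctan(b_iy)=0$ for a
range of $y$. This is impossible, since the derivatives of the terms have
different poles.

If $\dim\Theta=1$, then $\arg\la_i=b_i\,y(t)$ with $b_i\neq0$, and $b$ spans
$\Theta$. In the two remaining cases $\cR\perp\Theta$ gives
\be
\begin{aligned}
\dim\Lambda=1:&\quad \la_i=p_i\,g\,e^{ib_iy}\ , &&
\sum_ib_ip_i\cos(b_iy)=0\ ,\\
\dim\cI=1:&\quad \la_i=c_i\,g\,{e^{ib_iy}\over\sin(b_iy)}\ , &&
\sum_ib_ic_i\cot(b_iy)=0\ ,
\end{aligned}
\ee
with $g(t)$ and $c_i\neq0$ real. Separation again makes the $|b_i|$ distinct.
The cosines are then linearly independent. The cotangent with the largest
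$|b_i|$ has a pole at $y=\pi/|b_i|$ that no other term cancels. This proves
the Lemma.

\medskip
Now $\dim\cR+\dim\Theta\leq k'$ and $\dim\cI+\dim\Lambda\leq k'$. So the
Lemma excludes $k'=1,2,3$.

Suppose next that $0<k\leq4$ and $k'=0$, so that
$P(\varphi)=P(\bar\varphi)$ for all $\varphi$. A pair
$\{\varphi,\bar\varphi\}$ with one eigenvalue on each side would have been
deleted. Hence there is just one pair, with the eigenvalues split as $1+2$,
$1+3$ or $2+2$. The condition $\cI\perp\log p$ says that $\sum p_i\log p_i$
is the same on the two sides, as is $\sum p_i$. This is impossible for $1+2$
and $1+3$, because splitting a weight strictly increases entropy. For $2+2$,
monotonicity of the binary entropy on $[0,{1\over2}]$ makes the weights on
the two sides equal, so the eigenvalues are paired after all.

Thus $0<k\leq4$ requires $k=k'=4$, with the unpaired eigenvalues themselves
separated. This proves the first statement of Result 2. In
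Appendix~\ref{app:four} we show that these four eigenvalues must be
(\ref{exc}), and in sec.~\ref{sec:rank4} that (\ref{exc}) does give real
entropy.

\section{Time evolution operator \& real entropy: examples}\label{sec:tE}

In this section $\sigma\propto{\bf 1}$.

\subsection{Qubit subsystems}

If $A$ is one qubit, Result 3 says that $S$ is real if and only if
$\Tr\,(\rho_t^A)^2$ is real. This holds for any environment, and so for a
site in any finite qubit chain. If $A$ is two qubits, it is necessary and
sufficient that the second, third and fourth moments be real.

For example, take two qubits with $H=\sum E_{ij}|ij\ran\lan ij|$ and trace
out the second. Up to a common factor,
\be
\la_i=e^{-i(E_{i1}+E_{i2})t/2}\,\cos{(E_{i1}-E_{i2})t\over2}\ .
\ee
Since the normalized eigenvalues add to one, $k=0$ means that $\la_1/\la_2$
is real or has unit modulus. So $S$ is real exactly when
\be
E_{11}+E_{12}=E_{21}+E_{22}\qquad{\rm or}\qquad
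|E_{11}-E_{12}|=|E_{21}-E_{22}|\ .
\ee
For $E_{12}=E_{21}$ this leaves the exchange-symmetric case $E_{11}=E_{22}$
noted in \cite{NS}, and the non-interacting case $E_{11}+E_{22}=2E_{12}$.

\subsection{A 5-state subsystem}

Put $z=e^{-it}$ and
\be
\tau={1-z\over3(1+z)}={i\over3}\tan{t\over2}\ ,\qquad X=1+\tau\ ,\quad
N=1+\tau^2\ ,\quad Q=1+2\tau-\tau^2\ .
\ee
Conjugation acts as $\tau\to-\tau$. Consider the five functions
\be\label{five}
(f_1,\ldots,f_5)=\big(\bar X^2N^2,\ \ \bar X^2QN,\ \ X\bar X\bar Q^2,\ \
X^2Q\bar Q,\ \ X^2QN\big)\ .
\ee

We first realize these by a Hamiltonian. Multiplying $X,\bar X$ by
${3\over2}(1+z)$ gives $2+z$ and $1+2z$. Multiplying $N,Q,\bar Q$ by
${9\over2}(1+z)^2$ gives $5+8z+5z^2$, $7+10z+z^2$ and $1+10z+7z^2$. Hence
\be
w_i(z)={729\over16}\,(1+z)^6f_i=\sum_{E=0}^6w_{iE}\,z^E
\ee
has non-negative integer coefficients, and $w_i(1)=2916$ for each $i$. Take
$d_A=5$ and $\dim{\cal H}_B=2916$. Let $H$ be diagonal in a product basis
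$|i,j\ran$, with exactly $w_{iE}$ values of $j$ having energy $E$. Then
$\Tr_B\,e^{-iHt}={\rm diag}(w_i(z))$, so that $\la_i=f_i/\sum_jf_j$.

Now expand $\sum_if_i\log f_i$ for small $t$. The coefficients of the five
logarithms are
\be
\begin{aligned}
\log N:&\quad 2f_1+f_2+f_5&&=\ 4N^2\ ,\\
\log X:&\quad f_3+2f_4+2f_5&&=\ (1-\tau^2)(5+8\tau+6\tau^2+\tau^4)\ ,\\
\log\bar X:&\quad 2f_1+2f_2+f_3&&=\ (1-\tau^2)(5-8\tau+6\tau^2+\tau^4)\ ,\\
\log Q:&\quad f_2+f_4+f_5&&=\ Q\,(3-4\tau^3+\tau^4)\ ,\\
\log\bar Q:&\quad 2f_3+f_4&&=\ \bar Q\,(3+4\tau^3+\tau^4)\ .
\end{aligned}
\ee
The first term is real and the others form two conjugate pairs. Half the sum
of the second and third lines gives $\sum_if_i=(1-\tau^4)(5+\tau^2)$, which
is positive for small $t$. So $S$ is real. On the other hand, the
factorizations in (\ref{five}) show that no $\bar f_i$ is in the list, so
$k=5$.

For $d_A>5$ we append copies of $f=X\bar XN^2$. This is positive for small
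$t$ and is realized in the same way. This completes Result 3(a).

\section{The time evolution operator with projections}\label{sec:proj}

We now take $\sigma=|I\ran\lan I|$.

\subsection{States of Schmidt rank four}\label{sec:rank4}

Let $\cS(x)=-x\log x-(1-x)\log(1-x)$, which is real on the line
$\re x={1\over2}$. Consider (\ref{exc}) with $h={1\over3}$. Using
$a+\bar a=1$, the last three entries add up to ${1+a\over3}$. In
$\sum\la_i\log\la_i$ the coefficients of $\log a$ and $\log\bar a$ are
${1\over3}|1+a|^2a$ and ${1\over3}|1+a|^2\bar a$. Therefore
\be\label{S4}
S=\cS\Big({1+a\over3}\Big)+{|1+a|^2\over3}\,\cS(a)\ ,
\ee
an instance of the chain rule for entropy. Both arguments have real part
${1\over2}$, so $S$ is real. For general $h$ the four eigenvalues contribute
$3h\,(S-\log3h)$, which is also real. This is the sufficiency statement in
Result 2.

To realize this spectrum, define weights $w_{iE}\geq0$ by
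\be
\sum_{E=0}^3w_{iE}\,z^E=\Big((1+2z)(1+z)^2,\ \ (2+z)(1+z),\ \ (2+z)z,\ \
(2+z)z^2\Big)_i\ .
\ee
The four polynomials add up to $3(1+z)^3$. Take
\be\label{state4}
|I\ran=\sum_{i,E}\sqrt{w_{iE}\over24}\ |i\ran_A\,|i,E\ran_B\ ,\qquad
H\,|i\ran_A|j,E\ran_B=E\,|i\ran_A|j,E\ran_B\ .
\ee
Then $\rho_t^A$ is diagonal, with entries (\ref{exc}) for $h={1\over3}$ and
$a=1/(1+e^{-it})$. Formula (\ref{S4}) holds with principal logarithms on the
whole period $|t|<\pi$. However, expanding the eigenvalues about
$p=({1\over2},{1\over4},{1\over8},{1\over8})$ gives
\be\label{pur}
\im\Tr\,(\rho_t^A)^2=-{t\over48}+O(t^3)\ ,
\ee
so the spectrum is not closed under conjugation. For $r>4$ we append copies
of the polynomial $(1+z)^3$ and renormalize. This only adds positive
eigenvalues and changes $h$, and it completes Result 3(b).

\subsection{Thermofield-double type states}

The criterion can be solved at every rank for
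$|I\ran=\sum_i\sqrt{p_i}\,|ii\ran$ with $H|ii\ran=E_i|ii\ran$. Here
$\la_i=p_ie^{-iE_it}/Z(t)$ with $Z=\sum_ip_ie^{-iE_it}$ \cite{NS,Misumi1}.
Shift the energies so that $\sum_ip_iE_i=0$.

The first condition in (\ref{crit}) at $t=0$ gives $\arg Z(s)=0$, so the
energy distribution is even. When this holds, the first condition is true for
all $t$, since $\sum_ip_iE_i\cos(E_it)=0$. The second reduces to
$\sum_ip_i\log p_i\,\sin(E_it)=0$. Thus $S$ is real if and only if
\be
\sum_{i:\,E_i=E}p_i\qquad{\rm and}\qquad\sum_{i:\,E_i=E}p_i\log p_i
\ee
are both even functions of $E$. For two states of different energy this is
the maximal entanglement condition found in \cite{NS}.

\section{Discussion}\label{sec:disc}

The real subfamilies of time entanglement are exactly the solutions of
(\ref{crit}). For small subsystems they all come from a spectrum closed under
conjugation, which gives a converse to the condition of \cite{GHZ}. The
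converse first fails at Schmidt rank four for pseudo-entropy, and at
dimension five for the time evolution operator. In the examples, the
imaginary parts cancel through an identity of the entropy function, with no
pairing of eigenvalues.

The imaginary part of pseudo-entropy has been interpreted as a record of
temporal orientation, measurable through the phases of integer moments
\cite{Misumi2}. Our results say when the von Neumann quantity is a faithful
witness of these phases. For $r\leq3$, if $\im S$ vanishes at early times
then every integer moment is real at all times. For the state (\ref{state4}),
$\im S$ vanishes identically while the two-replica signal (\ref{pur}) is
present at first order.

There is also a consequence for ordinary thermal states. For
$\sigma\propto{\bf 1}$ we have $\rho^A_{-t}=(\rho_t^A)^\dagger$. Under
$\beta=it$, reality of $S$ then means that the reduced Gibbs states at
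$\beta$ and $-\beta$ have equal entropy for all $\beta$. By Result 3, this
forces them to have equal spectra when $d_A\leq4$, and need not do so when
$d_A\geq5$.

For $k\geq5$ we have the criterion and examples, but not a list of all
solutions. Our argument uses finitely many frequencies and the branch of $S$
connected to $t=0$. It does not cover field theories or general
time-dependent Hamiltonians.

\appendix

\section{Four unpaired eigenvalues}\label{app:four}

We show that four separated eigenvalues obeying (\ref{V})--(\ref{orth}) have
the form (\ref{exc}). The method is to compare leading terms at zeros and
poles, as is standard in tropical geometry \cite{MS}.

Write $T_i^+=\la_i$ and $T_i^-=-\bar\la_i$. Then (\ref{orth}) reads
\be\label{lin}
\sum_\al v_\al T_\al=0\qquad{\rm for}\quad v_i^\pm=n_i\pm\theta_i\ ,\quad
n\in\Lambda+\mathbb R\log p\ ,\quad\theta\in\Theta\ .
\ee
We may relabel by permuting the indices, or by exchanging $T_i^+$ with
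$T_i^-$ for a single $i$, which reverses $\theta_i$. Relabelling preserves
$T_i^-=-\overline{T_i^+}$ for real $t$. No coordinate $\theta_i$ vanishes
identically on $\Theta$, since $\la_i$ is not real. No vector in $\Theta$ has
exactly one nonzero entry, since $\re\la_i\neq0$.

\subsection{Orders of vanishing}

The Zariski closure of the analytic curve $T(t)$ in $(\mathbb C^*)^8$ is
irreducible. There are countably many monomials, so we can choose two points
on it at which every nonconstant monomial takes different values. Any two
points of an irreducible variety lie on an irreducible curve in that variety
\cite[\S6]{Mumford}. Let $C$ be the compact Riemann surface of such a curve.
The $T_\al$ are meromorphic on $C$ and satisfy (\ref{lin}) there. A monomial
is constant on $C$ exactly when it is constant in $t$, and then with the same
value.

At a point of $C$, divide all $T_\al$ by a common local factor so that their
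orders of vanishing $w_\al$ have minimum zero. By (\ref{V}), $w\in V$. These
vectors together with ${\bf 1}$ span $V$, because a function on $C$ with no
zeros or poles is constant. Define
\be
\Sigma=w^++w^-\in\Lambda\ ,\qquad D=w^+-w^-\in\Theta\ ,\qquad
J=\{\al:\ w_\al>0\}\ ,
\ee
and call the point {\it special} if $J$ is nonempty. The vectors $D$ of the
special points span $\Theta$.

Let $\ell_\al$ be the leading coefficient of $T_\al$. On $C$ we have
$\log|T|-(\log p,\log p)\in V$ by (\ref{V}). Taking a limit shows the same
for $\log|\ell|$. The leading order of (\ref{lin}) therefore gives
\be\label{lead}
\sum_{\al\notin J}v_\al\ell_\al=0\quad(v\in V)\ ,\qquad\quad
\sum_{\al\notin J}\ell_\al\log|\ell_\al|=0\ .
\ee
At every special point we have two facts.

\medskip
(i)\ \ {\it $|J|\geq3$, and the least order in $J$ occurs at least twice.}
This follows from $\sum_{\al\in J}w_\al T_\al=0$ and separation.

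(ii)\ \ {\it $|J|\leq4$.} By separation, no two coordinates agree on all of
$V$. So the first equation in (\ref{lead}) cannot hold with one or two terms.
With three terms it forces $\ell\propto(x,y,-x-y)$ in some order, with
$x,y>0$, and this violates the second equation.

\medskip
By (\ref{orth}) and the Lemma, either $\dim\cI=\dim\Lambda=2$, or
$\dim\cR=\dim\Theta=2$ and one of $\Lambda,\cI$ is one-dimensional. We first
exclude the latter two cases.

\subsection{The case $\dim\Theta=2$, $\dim\Lambda=1$}

At a special point all $\Sigma_i$ are equal and positive. By (ii), exactly
one of $T_i^\pm$ vanishes for each $i$, so $D$ is a multiple of a vector of
signs. Two such vectors span $\Theta$. Hence $\theta_i=\pm\theta_j$ on
$\Theta$ for some $i\neq j$. Since $\Lambda=\mathbb R{\bf 1}$, this makes
$T_i^+$ proportional to $T_j^\pm$, a contradiction.

\subsection{The case $\dim\cR=\dim\Theta=2$, $\dim\cI=1$}

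Here $T_i^\pm=c_i\,g\,(1\pm x_i)$, where $g$ is a common function, the $c_i$
are nonzero real constants, and the $x_i$ are nonzero real linear forms on
the plane $\cR\otimes\mathbb C$. Separation gives $x_i\neq\pm x_j$, and
(\ref{orth}) gives
\be\label{plane}
\sum_ic_i\theta_ix_i=0\quad(\theta\in\Theta)\ ,\qquad
\sum_ic_in_i=0\quad(n\in\Lambda)\ ,\qquad \sum_ic_i=0\ .
\ee
The curve $C$ maps to the projective completion of the plane, and $J$ lists
the lines $1\pm x_i=0$ through the image point. Any two lines through a point
span the pencil of all lines through it. So all orders in $J$ are equal,
except that one may be larger.

\medskip\noindent
{\bf Special points at infinity:}\ \ Here $T_i^+$ and $T_i^-$ vanish
together, so $J=\{i^\pm,j^\pm\}$ with $x_i\propto x_j$. The vector $D$ has at
most one nonzero entry, so $D=0$. All four orders are then equal, and
(\ref{plane}) gives $c_i+c_j=0$.

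\medskip\noindent
{\bf Finite special points:}\ \ Over a point $P$ of the plane,
$D_i=-x_i(P)\Sigma_i$, and $\Sigma_i>0$ exactly when $x_i(P)=\pm1$. If this
holds for all four indices, (\ref{plane}) makes the orders equal. So the
vectors $D$ over a single pair $\pm P$ are either all proportional or have a
common zero entry. They cannot span $\Theta$, and there must be special
points over some $P$ and some $P'\neq\pm P$.

At least two of the forms equal $\pm1$ at both points, so $P,P'$ are linearly
independent. No more than two can do so, since $x_i\neq\pm x_j$. Thus each
point involves exactly three indices, and the two points omit different ones.
Writing $x_i$ as $(x_i(P),x_i(P'))$ and relabelling, we have
\be\label{forms}
x_1=(1,1)\,,\quad x_2=(1,-1)\,,\quad x_3=(1,\eta)\,,\quad x_4=(\xi,1)\,,
\ee
with real $\eta,\xi\neq\pm1$. The first equation in (\ref{plane}), with
$\theta=D$, fixes the ratios of the orders over $\pm P$ and $\pm P'$:
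\be\label{ratios}
\begin{aligned}
c_1\Sigma_1:c_2\Sigma_2:c_3\Sigma_3&=(1+\eta):(1-\eta):-2\ ,\\
c_1\Sigma_1':c_2\Sigma_2':c_4\Sigma_4'&=(1+\xi):(1-\xi):-2\ .
\end{aligned}
\ee

There are no other special points. Up to overall sign, the vectors $D$ over
$P$ and $P'$ have signs $(+,+,+,0)$ and $(+,-,0,+)$, and they span $\Theta$.
A third finite point must omit index 2 or 1, so its $D$ has signs $(+,0,+,+)$
or $(0,+,+,-)$. Then $x_1=x_3=x_4$ or $x_2=x_3=-x_4$ at that point, which by
(\ref{forms}) happens only at the origin. A special point at infinity would
need $x_3\propto x_4$, so that $\eta\xi=1$ and $c_3+c_4=0=c_1+c_2$. But
(\ref{ratios}) would then give $|\eta|>1$ and $|\xi|>1$.

\medskip\noindent
{\bf Counting zeros:}\ \ Let $W$ and $W'$ be the sums of $\Sigma$ over the
points of $C$ above $\pm P$ and $\pm P'$. Each ratio
$T_i^+T_i^-/(T_j^+T_j^-)$ has as many zeros as poles. After a rescaling we
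therefore have $W+W'={\bf 1}$, so $W_3=W_4'=1$ and $0<W_1,W_2<1$. By
(\ref{ratios}) every $\Sigma$ above $\pm P$ is proportional to $W$, so (i)
gives $W_1=W_2\equiv s$. Now (\ref{ratios}) gives $\eta=\xi$, and we can
normalize $c$ so that
\be
c=\Big({1+\eta\over2}\,,\ {1-\eta\over2}\,,\ -s\,,\ s-1\Big)\ .
\ee
The nonvanishing $T_\al$ are proportional to $(c_1,c_2,c_3,c_4c_1,c_4c_2)$ at
$P$, and to $(c_1,c_2,c_4,c_3c_1,c_3c_2)$ at $P'$. At these two points the
second equation in (\ref{lead}) becomes
\be
\cS(s)=s\,\re\cS(c_1)\ ,\qquad \cS(s)=(1-s)\,\re\cS(c_1)\ .
\ee
Since $\cS(s)>0$, we get $s={1\over2}$ and $\re\cS(c_1)=2\log2$. This is
impossible, because $\re\cS\leq\log2$ on the real line.

\subsection{The case $\dim\cI=\dim\Lambda=2$}

Now $\log p\in\cI^\perp=\Lambda={\rm span}({\bf 1},n)$ for a fixed vector
$n$. Hence $\log|T|\in V$ on $C$, and
\be\label{tie}
n_i=n_j\quad\Rightarrow\quad T_i^+T_i^-=T_j^+T_j^-\quad\Rightarrow\quad
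T_i^-+T_j^-={T_i^-\over T_j^+}\,\big(T_i^++T_j^+\big)\ .
\ee
The entries of $n$ take at least three values. Indeed, by
$\cI\perp\Lambda$, a split $3+1$ would make one eigenvalue real. A split
$2+2$ would give two eigenvalues with equal moduli and opposite imaginary
parts, that is, a conjugate pair. So some extreme value of $n$ occurs only
once, and we may take $n_1=0<n_2,n_3,n_4$.

The nonconstant function $T_2^+T_2^-/(T_1^+T_1^-)$ has a zero on $C$, and we
work at such a point. There $\Sigma=\Sigma_1{\bf 1}+\beta n$ with $\beta>0$.
If $\Sigma_1>0$, then by (ii) each index has exactly one vanishing function,
and the least order occurs only once, against (i). So after rescaling $n$ we
have $\Sigma=n$.

\medskip\noindent
{\bf Three vanishing functions:}\ \ We may take them to be
$T_2^-,T_3^-,T_4^-$, and (i) gives $n_2=n_3<n_4$. Applying (\ref{lin}) to $w$
and to its mirror image $(w^-,w^+)$ gives
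$n_2(T_2^\pm+T_3^\pm)=-n_4T_4^\pm$. By (\ref{tie}),
$T_4^-/T_4^+=T_2^-/T_3^+$. Comparing orders gives $n_4=n_2$, a contradiction.

\medskip\noindent
{\bf Four vanishing functions:}\ \ We may take them to be
$T_2^-,T_3^-,T_4^+,T_4^-$, with orders $n_2\leq n_3$ and $\mu\leq\nu$
respectively. The same two relations are now
\be\label{rels}
n_2T_2^-+n_3T_3^-+\mu T_4^++\nu T_4^-=0\ ,\qquad
n_2T_2^++n_3T_3^++\nu T_4^++\mu T_4^-=0\ .
\ee
Suppose $n_2=n_3$. Then $T_2^-+T_3^-$ and $T_2^++T_3^+$ are equal if
$\mu=\nu$, and both have order $\mu$ otherwise. By (\ref{tie}) their orders
differ by $n_2$, a contradiction. So we can measure orders in units where
$n_2=1$ and $n_3=\kappa>1$.

Normalize $\ell_3^+=-1$. The second relation in (\ref{rels}) gives
$\ell_2^+=\kappa$. Using (\ref{lead}) with $v={\bf 1}$, and with a
$\theta\in\Theta$ having $\theta_1\neq0$, we see that $\ell_1^\pm$ are real.
Four nonzero real numbers with $\sum\ell=\sum\ell\log|\ell|=0$ form two
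opposite pairs, by the entropy comparison used in sec.~\ref{sec:few}. So after
relabelling, $\ell_1^+=-\kappa$ and $\ell_1^-=1$. Then (\ref{lead}) gives
$\kappa\theta_2-\theta_3=(\kappa+1)\theta_1$ on $\Theta$.

Put $\delta=\theta_2-\theta_1$. The coordinates $\theta_1,\delta$ are
independent on $\Theta$, because $D$ has $\theta_1=0$ and $\delta=-1$. They
determine $\theta_4$, because $(0,0,0,1)\notin\Theta$. Using $D_4=\mu-\nu$,
we obtain for some real $\gamma$
\be\label{nth}
n=(0,\,1,\,\kappa,\,\mu+\nu)\ ,\qquad
\theta=\big(\theta_1,\ \theta_1+\delta,\ -\theta_1+\kappa\delta,\
\gamma\theta_1+(\nu-\mu)\delta\big)\ .
\ee
Define
\be
a=-T_2^+/T_1^+\ ,\qquad b=-T_2^-/T_1^-\ ,\qquad Z=-T_1^+/T_1^-\ .
\ee
At our point $a\to1$, $Z\to\kappa$, and $b$ has order 1. Since
$\log|T|\in V$, (\ref{nth}) gives locally
\be\label{mono}
T_3^+=-T_1^-a^\kappa\ ,\qquad
T_4^+\doteq T_1^-Z^{1+\gamma\over2}a^\nu b^\mu\ ,\qquad
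T_4^-\doteq T_1^-Z^{1-\gamma\over2}a^\mu b^\nu\ .
\ee
Here $\doteq$ means equality up to a constant phase. The phase in the first
equation is fixed by the leading coefficients.

Suppose $\mu<\nu$. Then (i) forces $\mu=1$, and (\ref{rels}) gives
$T_4^+/T_2^-\to-1$. By (\ref{mono}) this means $\kappa^{(1+\gamma)/2}=1$, so
$\gamma=-1$ and $T_4^+=-T_2^-a^\nu$. Now use (\ref{lin}) with
$v_i^\pm=1\mp\theta_i$ and $\theta=(1,1,-1,-1)$. It gives
\be
T_1^-(1-a^\kappa)+T_2^-(1-a^\nu)=0\ .
\ee
Since $a$ is not constant, the two terms have finite orders that differ by 1.
This is a contradiction.

So $\mu=\nu$, and $\gamma\neq0$ because $\theta_4$ does not vanish
identically. If $\mu<1$, (\ref{rels}) gives $T_4^+/T_4^-\to-1$, whereas
(\ref{mono}) gives modulus $\kappa^\gamma\neq1$. If $\mu>1$, (i) fails.
Therefore
\be
n=(0,1,\kappa,2)\ ,\qquad \theta_4=\gamma\theta_1\ .
\ee

We have shown the following. If an extreme value of $n$ occurs only at index
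$i$, there is an index $j$ with $\theta_j\propto\theta_i$ on $\Theta$, and
$|n_j-n_i|$ is twice the least nonzero distance from $n_i$. If $\kappa\neq2$,
this applies to the maximum of $n$ too. The only proportional pair in
(\ref{nth}) is $\theta_1,\theta_4$. So the maximum would be $n_4$, with
$2=2(2-\kappa)$, contradicting $\kappa>1$. Hence $\kappa=2$.

\medskip\noindent
{\bf The solution:}\ \ The monomial identity $T_3^+=-T_1^-a^2$ now holds for
the original functions of $t$, for which $b=\bar a$. Together with its
conjugate it gives
\be
\big(T_1^+,T_1^-,T_2^+,T_2^-,T_3^+,T_3^-\big)
=T_1^-\,\big(-Z,\ 1,\ Za,\ -b,\ -a^2,\ Zb^2\big)\ .
\ee
Applying (\ref{lin}) to $(2,1,0,0)\in\Lambda$ and $(0,1,2,0)\in\Theta$, we
find
\be
Z(2-a)=2-b\ ,\qquad Z(a-2b^2)=2a^2-b\ .
\ee
At $t=0$ we have $Z=1$ and $a=b\neq0$, so $a(0)={1\over2}$. Eliminating $Z$
gives
\be
(a+b-1)\,(a^2-ab+b^2-a-b)=0\ .
\ee
The second factor is $-{3\over4}$ at $t=0$. Thus $a+b=1$ and
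$Z=(1+a)/(1+b)$.

Finally $\sum_\al T_\al=0$ fixes the sum of $T_4^\pm$, and (\ref{tie}) with
$n_3=n_4$ fixes their product. The result is
$\{T_4^+,T_4^-\}=T_1^-\{Zab,\,-ab\}$. Up to the common factor $T_1^-/(1+b)$,
the eight functions are therefore
\be
1+b\,,\quad(1+a)a\,,\quad(1+a)ab\,,\quad(1+a)b^2\ ,
\ee
and minus the same four with $a\leftrightarrow b$. The eigenvalues are those
$T_\al$ that are positive at $t=0$, so they form one of these two quadruples.
Exchanging the names $a,b$ if necessary, they are (\ref{exc}) for some $h$.
Their sum $3h$ is real because $\cI\perp{\bf 1}$, and so it is positive.
This completes the proof of Result 2.

\end{document}
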